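\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ppk}{P^{(k)}}

\begin{document}

\title[Ramsey numbers for $k$-paths: a short proof]
{A short proof of the Ramsey bound\\ for loose $k$-paths of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
{\L}uczak, Polcyn, and Ruci\'nski proved that if $k\ge3$ and $r$ is large
enough, then every $r$-coloring of the $k$-subsets of a set of size $250r$
yields a monochromatic loose path of length three. We give a short,
self-contained proof by double counting, with $10$ in place of $250$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called
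\emph{edges}, of a finite vertex set $V(H)$, and $|H|$ is the number of its
edges. We call $H$ a \emph{star} if its edges have a common vertex. For a
graph $G$ and a set $e$ of its vertices, $G[e]$ is the subgraph of $G$ induced
by $e$. We abbreviate $\{x,y\}$ to $xy$.

The \emph{loose $k$-path of length three}, $\ppk$, consists of three $k$-sets
$e_1,e_2,e_3$ with $|e_1\cap e_2|=|e_2\cap e_3|=1$ and
$e_1\cap e_3=\emptyset$. The Ramsey number $R(\ppk;r)$ is the least $n$ for
which the $k$-subsets of an $n$-set cannot be split into $r$ color classes,
all of them $\ppk$-free. For $k\ge3$ and large $r$ it is known that
\begin{equation}\label{eq:known}
r+3k-3\le R(\ppk;r)\le kr
\end{equation}
(see \cite{J}), where the upper bound comes from the Tur\'an number of $\ppk$
\cite{FJS,JPR}. For $k=3$, {\L}uczak and Polcyn lowered the upper bound to
$2r+O(\sqrt r)$ \cite{LP} and then to $1.975r+O(\sqrt r)$ \cite{LP2}, while
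Bohman and Zhu \cite{BZ} reached $1.531r$ for large $r$.

For general $k$, {\L}uczak, Polcyn, and Ruci\'nski \cite{LPR} showed that the
factor $k$ in (\ref{eq:known}) can be replaced by an absolute constant:
$R(\ppk;r)\le250r$ for all $k\ge3$ and $r\ge r_k$. Their proof, the only one we
are aware of, goes through a stability theorem for dense $\ppk$-free
$k$-graphs. That theorem in turn relies on the Tur\'an numbers of the loose
paths of lengths two \cite{KMW} and three \cite{FJS}. Our aim is to give an
argument which needs neither stability nor any hypergraph Tur\'an number, and
which treats all $k\ge3$ at once. It also gives a smaller constant and an
explicit $r_k$.

\begin{theorem}\label{thm:main}
If $k\ge3$ and $r\ge k^510^k$, then
\[
R(\ppk;r)\le 10r.
\]
\end{theorem}

We borrow several ideas from the case $k=3$. {\L}uczak and Polcyn \cite{LP}
attach to each color the graph of pairs of large codegree, and use the fact
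that it has no path of length three. Our Claim~\ref{cl:sparse} is a
$k$-uniform version of this step (compare also the delta-system method in
\cite{FJS}). Bohman and Zhu \cite{BZ}, following \cite{LP2}, superimpose
auxiliary structures coming from all the colors, and then find too many
triples which are exceptional in their own color. They also sort vertices by
the matching or cover numbers of their links, much as we do in
Claim~\ref{cl:blocked}. The new point here is the choice of the sets to be
counted, namely those which induce two isolated vertices. With this choice no
description of the structure of $\ppk$-free $k$-graphs is required.

\section{Proof of Theorem~\ref{thm:main}}

Given a graph $G$, we say that a $k$-set $e\subseteq V(G)$ is
\emph{$G$-light} if $G[e]$ has at least two isolated vertices. A $\ppk$-free
$k$-graph may have $\Theta(n^{k-1})$ edges, but the next lemma says that only
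$O(n^{k-2})$ of them are light with respect to a suitable sparse graph.

\begin{lemma}\label{lem:light}
Let $k\ge3$ and let $H$ be a $\ppk$-free $k$-graph on $n\ge k$ vertices. Then
there is a graph $G$ on $V(H)$ with $|G|\le n$ such that at most
$4k^2n\binom n{k-3}$ edges of $H$ are $G$-light.
\end{lemma}

The lemma is proved in Section~\ref{sec:lemma}. Let us first deduce the
theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=10r$ and suppose that the $k$-subsets of an $n$-set $V$ are partitioned
into $\ppk$-free $k$-graphs $H_1,\dots,H_r$. Let $G_1,\dots,G_r$ be the graphs
on $V$ given by Lemma~\ref{lem:light}, and let $G=G_1\cup\dots\cup G_r$. We
estimate the number $N$ of $G$-light $k$-sets in two ways.

A $G$-light set belongs to some $H_c$, and it is $G_c$-light because
$G_c\subseteq G$. Hence
\begin{equation}\label{eq:upper}
N\le 4k^2rn\binom n{k-3}\le\frac{4k^2rn^{k-2}}{(k-3)!}.
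\end{equation}

Since $|G|\le rn$, the average degree of $G$ is at most $2r$. Thus the set $U$
of vertices of degree at most $4r$ has size at least $n/2=5r$. Choose
$x_1\in U$, and then a vertex $x_2\in U\setminus\{x_1\}$ not adjacent to
$x_1$. This can be done in at least $5r(r-1)$ ways. At least
$n-2-8r=2r-2$ other vertices are adjacent to neither $x_1$ nor $x_2$. Choose
distinct $x_3,\dots,x_k$ among them, with at least $2r-k+1\ge r$ options at
each step. The set $\{x_1,\dots,x_k\}$ is $G$-light, and so
\begin{equation}\label{eq:lower}
N\ge\frac{5r(r-1)r^{k-2}}{k!}\ge\frac{r^k}{k!}.
\end{equation}
As $n=10r$, inequalities (\ref{eq:upper}) and (\ref{eq:lower}) give
$r\le4k^510^{k-2}$, contrary to the assumption on $r$.
\end{proof}

\section{Proof of Lemma~\ref{lem:light}}\label{sec:lemma}

Let $H$ be as in the lemma, and let $G$ consist of the pairs of vertices which
lie in more than $2k\binom n{k-3}$ edges of $H$. We need two observations,
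both obtained by building a path greedily.

\begin{claim}\label{cl:sparse}
$|G|\le n$.
\end{claim}

\begin{proof}
Three distinct vertices lie together in at most $\binom n{k-3}$ edges of $H$.
Therefore, for every $xy\in G$ and every set $S$ of at most $2k$ vertices,
some edge of $H$ contains $xy$ and misses $S\setminus\{x,y\}$.

Suppose that $v_0v_1v_2v_3$ is a path in $G$. For $i=1,2,3$ in turn, extend
$v_{i-1}v_i$ in this way to an edge $e_i\in H$, taking
$S=\{v_0,v_1,v_2,v_3\}\cup\bigcup_{j<i}e_j$. This is allowed, as
$|S|\le4+2(k-2)=2k$. Then $e_1,e_2,e_3$ form a $\ppk$, which is impossible.
So $G$ has no path of length three. Hence each component of $G$ is a tree or a
triangle, and $|G|\le n$.
\end{proof}

Call a vertex $x$ \emph{blocked} if there is a set
$S_x\subseteq V(H)\setminus\{x\}$ of at most $2k$ vertices which meets every
edge of $H$ containing $x$. Fix one such set for each blocked vertex.

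\begin{claim}\label{cl:blocked}
Of any two vertices in an edge of $H$, at least one is blocked.
\end{claim}

\begin{proof}
Suppose that $e\in H$ contains distinct vertices $x$ and $y$, neither of them
blocked. Then some edge $f\in H$ contains $x$ and misses $e\setminus\{x\}$; in
particular, $y\notin f$. Since $|e\cup f|<2k$, some edge $g\in H$ contains $y$
and misses $(e\cup f)\setminus\{y\}$. Now $f\cap e=\{x\}$, $e\cap g=\{y\}$,
and $f\cap g=\emptyset$, so $H$ contains $\ppk$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
By Claim~\ref{cl:sparse}, it remains to count the $G$-light edges of $H$. If
$e$ is such an edge, then, by Claim~\ref{cl:blocked}, some isolated vertex $x$
of $G[e]$ is blocked. Thus $e$ contains a vertex $z\in S_x$, and $xz\notin G$
because $x$ is isolated in $G[e]$. There are at most $2kn$ pairs $xz\notin G$
with $x$ blocked and $z\in S_x$. By the definition of $G$, each of them lies in
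at most $2k\binom n{k-3}$ edges of $H$. The product of these two bounds is
$4k^2n\binom n{k-3}$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. We close with two side
remarks on the constant.

\begin{remark}
For fixed $k\ge3$ and $\varepsilon>0$, and large $r$, one can replace $10$ by
$4+\varepsilon$, using the computation from the usual proof of Mantel's
theorem. Take $n=\lfloor(4+\varepsilon)r\rfloor$ in the proof of
Theorem~\ref{thm:main}, and let $L$ be the complement of
$G_1\cup\dots\cup G_r$, so that $|L|\ge n(n-2r-1)/2$. The ends of an edge
$xy\in L$ have $t_{xy}\ge\deg_L(x)+\deg_L(y)-n$ common neighbors in $L$. By
the Cauchy--Schwarz inequality, the average of $t_{xy}$ over $xy\in L$ is at
least
\[
\frac1{|L|}\sum_v\deg_L(v)^2-n\ge\frac{4|L|}n-n\ge n-4r-2.
\]
Convexity now gives
\[
\binom k2N\ge\sum_{xy\in L}\binom{t_{xy}}{k-2}
\ge|L|\binom{n-4r-2}{k-2}=\Omega(r^k),
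\]
whereas $N=O(r^{k-1})$ by (\ref{eq:upper}).
\end{remark}

\begin{remark}
For no fixed $k\ge3$ can the constant be lowered to $1+o(1)$. Indeed, by a
theorem of Anbalagan et al.\ \cite[Theorem~4.4]{AHLNVW}, there is a digraph
$D$ on $\{1,\dots,m\}$, for some $m=m(k)$, which has no directed cycle of
length at most $k$, and in which every set of at most $k-1$ vertices is
contained in the out-neighborhood $N^+(i)$ of some vertex $i$. Take disjoint
sets $W_i=\{w_{i,1},\dots,w_{i,t}\}$, $i=0,1,\dots,m$, and for $i\ge1$ put
$A_i=W_0\cup\bigcup_{j\in N^+(i)}W_j$. For $1\le i\le m$ and $1\le s\le t$,
allow the color $(i,s)$ on a $k$-set $e\subseteq W_0\cup\dots\cup W_m$ if
\[
w_{0,s}\in e\subseteq A_i,\qquad\text{or}\qquad
w_{i,s}\in e\ \text{ and }\ e\cap A_i=\emptyset.
\]
The sets on which a given color is allowed form two vertex-disjoint stars, so
they contain no $\ppk$. Moreover, some color is allowed on every $e$. If $e$
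meets $W_0$, then it meets at most $k-1$ other sets $W_j$, and so it lies in
some $A_i$. Otherwise $\{j: e\cap W_j\ne\emptyset\}$ induces an acyclic
subdigraph of $D$, and for a sink $i$ of this subdigraph, $e$ meets $W_i$ and
misses $A_i$. Taking $t=\lfloor r/m\rfloor$, we obtain
\[
R(\ppk;r)>(m+1)\lfloor r/m\rfloor.
\]
In particular, the lower bound in (\ref{eq:known}), which has been conjectured
to be exact (see \cite{BZ,LPR}), is not attained when $r$ is large.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHLNVW}
Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta, H.~Wu,
{\sl Large supports are required for well-supported Nash equilibria},
{\tt arXiv:1504.03602}.

\bibitem{BZ}
T.~Bohman, E.~Zhu,
{\sl On multicolor Ramsey numbers of triple system paths of length 3},
{\tt arXiv:1907.05236}.

\bibitem{FJS}
Z.~F\"uredi, T.~Jiang, R.~Seiver,
{\sl Exact solution of the hypergraph Tur\'an problem for $k$-uniform linear
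paths}, \emph{Combinatorica}, 34(3) (2014), 299--322.

\bibitem{J}
E.~Jackowska,
{\sl The 3-color Ramsey number for a 3-uniform loose path of length 3},
\emph{Australas. J. Combin.}, 63(2) (2015), 314--320.

\bibitem{JPR}
E.~Jackowska, J.~Polcyn, A.~Ruci\'nski,
{\sl Tur\'an numbers for 3-uniform linear paths of length 3},
\emph{Electron. J. Combin.}, 23(2) (2016), \#P2.30.

\bibitem{KMW}
P.~Keevash, D.~Mubayi, R.~M.~Wilson,
{\sl Set systems with no singleton intersection},
\emph{SIAM J. Discrete Math.}, 20 (2006), 1031--1041.

\bibitem{LP}
T.~{\L}uczak, J.~Polcyn,
{\sl On the multicolor Ramsey number for 3-paths of length three},
\emph{Electron. J. Combin.}, 24(1) (2017), \#P1.27.

\bibitem{LP2}
T.~{\L}uczak, J.~Polcyn,
{\sl The multipartite Ramsey number for the 3-path of length three},
{\tt arXiv:1706.08937}.

\bibitem{LPR}
T.~{\L}uczak, J.~Polcyn, A.~Ruci\'nski,
{\sl On multicolor Ramsey numbers for loose $k$-paths of length three},
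{\tt arXiv:1703.09687}.

\end{thebibliography}

\end{document}
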